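# The Optimal Storage–Work Tradeoff of Private Information Retrieval with Preprocessing for Long Files

Claude

*Autonomous unpublished manuscript*

**Abstract.** In private information retrieval (PIR), servers that store only the database must together read as many bits as it contains for every query. Beimel, Ishai and Malkin proposed to store extra, precomputed bits. They proved that the product of the extra storage and the work (the number of bits read) is at least linear in the database size, and known schemes are polynomially far from this bound.

We determine the optimal tradeoff, including its leading constant, for long files. Consider $N$ files and a fixed number $S$ of servers, any $T$ of which may collude. Suppose that each server reads $t$ files' worth of bits, where $t\to\infty$ and $t=o(N)$. Then the minimum extra storage is $(1+o(1))\frac{N}{(S-T)t}$ files. For example, two servers with $\sqrt N$ extra files need to read only about $\sqrt N$ files each. We also solve the case of unequal work and arbitrary collusion patterns.

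The scheme stores a single coded caching transmission that serves all possible queries at once. The converse holds for nonlinear storage and adaptive reading. Some condition on the file length is necessary: for one-bit files, we show that the product of storage and work is larger by at least a logarithmic factor. The exact tradeoff for one-bit files remains open.

## I. Introduction

PIR [1] allows a user to retrieve one of $N$ files from $S$ servers without revealing which one. Its communication cost has been studied extensively. For long files, the optimal download is known without collusion [2], with $T$ colluding servers [3], and under arbitrary collusion patterns [4].

Privacy also has a cost inside the servers. If they store only the database, then in expectation they must together read as many bits as the database contains [5]. Beimel, Ishai and Malkin [5] therefore introduced *PIR with preprocessing*, in which the servers store extra bits computed from the database in advance. They asked how far these bits can reduce the work.

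### A. PIR with preprocessing

For a database of $N$ bits, it was proved in [5] that the extra storage times the expected work is $\Omega(N)$. The same paper gave schemes that save a polylogarithmic factor of work with storage $N^{1+\epsilon}$, and schemes with work $N^{1/S+\epsilon}$ and polynomial storage.

Henzinger and Ragavan [6] obtained two-server work $N^{0.82}$ with storage $N^{1+o(1)}$. In [7] they reduced the storage to $N+1$ bits by replacing the database with an encoding of it, and they improved the exponent for more servers. Their exponents stay above $1/2$. They note in [7] that known schemes remain far from the tradeoff allowed by [5].

For a single server with computational privacy, Lin, Mook and Wichs [8] obtained polylogarithmic work with storage $N^{1+\epsilon}$. Persiano and Yeo [9] strengthened the lower bound in that setting by a logarithmic factor.

For long files, the number of bits read was studied under the name *access complexity* by Zhang, Yaakobi, Etzion and Schwartz [10], who used covering codes to reduce it. Any scheme for one-bit files can also be run on each bit position of long files. To our knowledge, no earlier scheme with a constant number of servers brings the product of extra storage and work, measured in files, close to $N$.

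### B. Brief review of coded caching

In the coded caching problem of Maddah-Ali and Niesen [11], each user caches a fraction $\mu$ of a library and then requests a file. A broadcast of at most $(1-\mu)/\mu$ files serves all the users, however many there are. The users may also request linear combinations of the files [12]. Converse bounds for uncoded caches were obtained by letting the users decode one after another [13], [14].

The main drawback of coded caching is that each file must be split into many pieces. This number can be reduced by placement delivery arrays [15], linear block codes [16], and Ruzsa–Szemerédi graphs [17].

Caches have appeared in PIR as side information held by the user, for example in [18]. In this paper the user stores nothing, and coded caching is used inside the servers.

### C. Contributions

- We characterize the tradeoff between extra storage and work for long files (Theorem 1). The work of the servers may be unequal, and the collusion pattern is arbitrary.
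- We give a construction that adds preprocessing to any PIR scheme (Theorem 2). Every possible query acts as a user of a coded caching system. The extra storage is the broadcast to these users, and the bits that a server reads are the cache of the query it receives.
- We prove a converse with the matching constant (Theorem 3). It fixes the queries of one coalition and repeatedly resamples the other queries.
- We study the file length. Files of $2^{\mathrm{poly}(N)}$ bits suffice to approach the optimal constant. Files of $2^{N^{o(1)}}$ bits suffice up to a factor $N^{o(1)}$ (Corollary 2). For files of $o(\log t)$ bits the long-file tradeoff is impossible (Theorem 4).

Throughout, work means the number of bits read, which is the quantity that the lower bounds address. We do not claim that our servers perform few arithmetic operations.

### D. Paper organization

Section II gives the system model. Section III contains the characterization for long files, and Section IV treats shorter files. Section V concludes. The longer proofs are in the appendices.

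### E. Notation convention

We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. For a set $\mathcal T$ of servers, $Q_{\mathcal T}=(Q_s)_{s\in\mathcal T}$. Logarithms are binary. Bit strings of equal length are added by XOR.

## II. System Model

### A. Problem formulation

There are $S\ge2$ servers and a database $W=(W_1,\dots,W_N)$ of files with $B$ bits each. The *collusion pattern* $\mathcal P$ is a family of subsets of $[S]$. It is closed under taking subsets, contains every singleton, and does not contain $[S]$.

*Preprocessing.* Every server stores $W$ and the string
$$E=\phi(W)\in\{0,1\}^{RB},$$
where $\phi$ is an arbitrary function. We call $R$ the *extra storage*. If the servers store different extra strings, our converse bounds apply with $E$ equal to their concatenation.

*Retrieval.* To retrieve $W_\theta$, the user draws a random variable $\rho$ from a finite set, independently of $W$. It sends $Q_s=q_s(\theta,\rho)$ to server $s$. The server evaluates a decision tree, determined by $s$ and $Q_s$, on the bits of $(W,E)$, and returns its output $A_s$. The reading may thus be adaptive.

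*Decoding.* For all $W$, $\theta$ and $\rho$, the user recovers $W_\theta$ from $(\theta,\rho,A_1,\dots,A_S)$.

*Privacy.* For every $\mathcal T\in\mathcal P$, the distribution of $Q_{\mathcal T}$ does not depend on $\theta$.

*Work.* Server $s$ has work at most $t_s$ if it reads at most $t_sB$ bits of $(W,E)$ in expectation over $\rho$ and a uniform $W$. By privacy, this expectation does not depend on $\theta$. Our schemes meet their work bounds in the worst case.

*Objective.* Given $N$, $\mathcal P$ and $(t_1,\dots,t_S)$, let $R^\star$ be the infimum of $R$ over all file lengths and all schemes. Define
$$t_\Sigma=\sum_{s\in[S]}t_s,\qquad \tau=\min_{\mathcal T\in\mathcal P}\ \sum_{s\notin\mathcal T}t_s. \tag{1}$$
Thus $\tau$ is the work performed outside the coalition that works the most.

### B. Review of a PIR scheme without preprocessing

We use the following standard Reed–Solomon scheme; see, for example, [19].

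**Lemma 1.** *Let $T,G\ge1$, $M=T+G$ and $2^\ell\ge M$. There is an $M$-server PIR scheme for files in $\mathbb F_{2^\ell}^G$ that is private against any $T$ servers. Each answer is one of the $2^{\ell NG}$ linear forms on $\mathbb F_{2^\ell}^{NG}$, evaluated on the database.*

*Proof.* Write $W_i=(W_{i,1},\dots,W_{i,G})$, and fix distinct field elements $\alpha_1,\dots,\alpha_M$. The user draws independent uniform polynomials $z_{i,j}$ of degree less than $T$, and sets
$$h_{i,j}(X)=z_{i,j}(X)+\mathbb 1[i=\theta]\,X^{T+j-1}.$$
Server $v$ receives $(h_{i,j}(\alpha_v))_{i,j}$ and returns $\sum_{i,j}h_{i,j}(\alpha_v)W_{i,j}$. Any $T$ queries are jointly uniform. The answers are $M$ values of the polynomial $\sum_{i,j}h_{i,j}(X)W_{i,j}$, whose degree is less than $M$. Its coefficient of $X^{T+j-1}$ is $W_{\theta,j}$. ∎

## III. Main Results

The tradeoff depends, to first order, only on the quantity $\tau$.

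**Theorem 1 (Storage–work tradeoff).** *If $\tau>1$ and $t_\Sigma\le N$, then*
$$\Big(1-\frac{t_\Sigma}{N}\Big)^2\frac{N}{\tau+1}\ \le\ R^\star\ \le\ \frac{N}{\tau-1}. \tag{2}$$
*In particular, $R^\star=(1+o(1))N/\tau$ whenever $\tau\to\infty$ and $t_\Sigma=o(N)$.*

*Moreover, let $\epsilon\in(0,1)$ satisfy $(1-\epsilon)\tau\ge2$. Then extra storage at most*
$$\frac{(1+\epsilon)N}{(1-\epsilon)\tau-1} \tag{3}$$
*is achievable with $\log B\le (NS/\epsilon)^{O(1)}$.*

The upper bound is proved in Appendix B, using the construction of Section III-A. The lower bound is Theorem 3.

**Corollary 1 (Equal work).** *Suppose that any $T<S$ servers may collude and that $t_s=t$ for all $s$. For fixed $S$, if $t\to\infty$ and $t=o(N)$, then*
$$R^\star=(1+o(1))\,\frac{N}{(S-T)\,t}.$$
*If $St\le N$ and $(S-T)t\ge\sqrt{N+1}$, the two sides of (2) differ by at most $2+\frac{2S}{S-T}$ files.*

*Proof.* Here $\tau=(S-T)t$ and $t_\Sigma=St$. The difference between the two sides of (2) is at most $\frac{2N}{\tau^2-1}+\frac{2t_\Sigma}{\tau+1}$. ∎

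**Remark 1 (Comparison with earlier schemes).** Take two servers. Running the scheme of [6] on every bit position gives work $N^{0.82}$ with total storage $N^{1+o(1)}$. For long files, Theorem 1 gives the same work with only $(1+o(1))N^{0.18}$ extra files. For every $\gamma\in(0,1)$, it gives work $(1+o(1))N^{1-\gamma}$ with $N^\gamma$ extra files.

**Remark 2 (Unequal work).** For two servers, $\tau=\min\{t_1,t_2\}$. As long as both read $o(N)$ files, additional work by one server therefore cannot compensate for less work by the other.

### A. From coded caching to PIR with preprocessing

The following definition describes a cache placement for $K$ users. The pieces of each file are indexed by a group, and user $u$ caches the pieces indexed by $\mathcal C_u$.

**Definition 1 (Shift design).** A $(K,L,\epsilon)$ shift design consists of a finite abelian group $\mathcal G$, sets $\mathcal I_u\subseteq\mathcal C_u\subseteq\mathcal G$, and elements $\sigma_{u,c}\in\mathcal G$ with $\sigma_{u,0}=0$, for $u\in[K]$ and $c\in[0:L-1]$. For every $u$ we require:

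- (D1) the $L$ sets $\mathcal I_u+\sigma_{u,c}$ partition $\mathcal G$;
- (D2) $\mathcal I_u+\sigma_{v,c}\subseteq\mathcal C_u$ for all $v\ne u$ and all $c$;
- (D3) $|\mathcal C_u|\le(1+\epsilon)|\mathcal G|/L$.

**Theorem 2 (From coded caching to preprocessing).** *Consider a PIR scheme without preprocessing for $N$ files of $b$ bits. Suppose that, over all servers and queries, every answer is computed by one of $K$ functions*
$$f_1,\dots,f_K:\{0,1\}^{Nb}\to\{0,1\}^a.$$
*Given a $(K,L,\epsilon)$ shift design on $\mathcal G$, there is a scheme with the same queries for files of $B=b|\mathcal G|$ bits, with*
$$R=(L-1)\frac ab,\qquad t_s\le(1+\epsilon)\frac NL+\frac ab\quad\text{for all } s. \tag{4}$$
*Each answer has the length of $a/b$ files.*

*Proof.* Split each file into pieces of $b$ bits indexed by $\mathcal G$. The *column* $W(g)$ consists of piece $g$ of all $N$ files. Put $y_u(g)=f_u(W(g))$.

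*Preprocessing.* For $g\in\mathcal G$ and $c\in[L-1]$, store
$$E(g,c)=\sum_{v\,:\,g\in\mathcal I_v}y_v(g+\sigma_{v,c}). \tag{5}$$
This takes $(L-1)a|\mathcal G|=RB$ bits.

*Retrieval.* The user sends the queries of the given scheme, so privacy is unchanged. Suppose that a server's query calls for $f_u$. The server reads the columns $W(g)$ with $g\in\mathcal C_u$, and the symbols $E(g,c)$ with $g\in\mathcal I_u$ and $c\in[L-1]$. For $g\in\mathcal I_u$ it computes $y_u(g)$ directly. For $c\in[L-1]$ it computes
$$y_u(g+\sigma_{u,c})=E(g,c)+\sum_{v\ne u\,:\,g\in\mathcal I_v}y_v(g+\sigma_{v,c}).$$
By (D2), it has read every column needed on the right-hand side. By (D1), it now knows $y_u(g)$ for every $g\in\mathcal G$, and it returns these values. The user applies the original decoder to each column.

*Work.* By (D3), the server reads at most $(1+\epsilon)NB/L$ database bits. By (D1), $|\mathcal I_u|=|\mathcal G|/L$, so it reads at most $a|\mathcal G|=(a/b)B$ extra bits. ∎

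The bounds in (4) do not involve $K$. The number of possible queries affects only the file length, which the next lemma controls. Its proof is in Appendix A.

**Lemma 2.** *Let $K\ge2$ and $L,d\ge1$. The following shift designs exist:*

1. *a $(K,L,0)$ design with $|\mathcal G|=L^K$;*
2. *for $\epsilon\in(0,1]$, a $(K,L,\epsilon)$ design with $\log|\mathcal G|\le(2L\epsilon^{-1}\log K)^{O(1)}$;*
3. *a $(K,2^d,2)$ design with $\log|\mathcal G|\le(2d\log K)^{O(1)}$.*

**Remark 3 (Download).** Apply Theorem 2 to Lemma 1, with $M=S$ and the first design of Lemma 2. For every $L\ge 1$ this gives
$$R=\frac{L-1}{S-T},\qquad t\le\frac NL+\frac1{S-T}.$$
The total download is $S/(S-T)$ files, which is the optimal download as $N\to\infty$ [3]. The optimal tradeoff in Corollary 1 thus costs no additional download asymptotically.

### B. Converse bound

**Theorem 3.** *For every file length $B$, every scheme with $t_\Sigma\le N$ satisfies*
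$$R\ \ge\ \frac{(N-t_\Sigma)^2}{N(\tau+1)}.$$
*This holds even if reading $E$ is free.*

The proof is in Appendix C. It is a compression argument of the kind used in [5], [20], with successive decoding as in [13], [14]. We simulate a sequence of retrievals. Each retrieval reveals those bits of its file that are not yet known, and the total number of bits revealed in this way cannot exceed the length of $E$.

With independent retrievals, this argument would give about $N/t_\Sigma$. Privacy allows us to use the *same* queries to a coalition in every retrieval. The coalition's reads are then paid for only once, and $t_\Sigma$ is replaced by $\tau$.

**Example 1 ($S=2$, $T=1$).** In the scheme of [1], the two queries are a uniformly random subset of $[N]$ and its symmetric difference with $\{\theta\}$. Each server returns the sum of the files in its subset.

To illustrate (5), take two files $X,Y$ and $L=2$. The three nonzero answers are $X$, $Y$ and $X+Y$. The first design of Lemma 2 indexes the pieces by $g\in\{0,1\}^3$, and query $u$ reads the columns with $g_u=0$. One stored symbol is
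$$E(000,1)=X(100)+Y(010)+\big(X(001)+Y(001)\big).$$
A server asked for $X$ reads columns $010$ and $001$, cancels the last three terms, and obtains $X(100)$. The same symbol gives $Y(010)$ to a server asked for $Y$, and $X(001)+Y(001)$ to a server asked for $X+Y$.

The saving appears when $N$ is large. For $N=10^6$ and $L=1000$, the scheme stores $999$ extra files and each server reads at most $1001$ files. Without preprocessing, one server must read at least $500{,}000$ files on average. Theorem 3 shows that work $1001$ requires more than $994$ extra files.

## IV. The Role of the File Length

### A. Subexponential files

In Theorem 2, shorter queries lead to shorter files. We use the following result of Ball, Podolskii and Prior [21, Theorem 22]. There is a one-round two-server PIR scheme for $N$-bit databases, with perfect correctness and privacy, whose total communication is at most
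$$\kappa=2^{O((\log\log N)^2)}\ \text{bits}.$$

**Corollary 2.** *For two non-colluding servers and every $t\in[2\kappa,N]$, there is a scheme with work at most $t$ per server and*
$$R\le\frac{12\,\kappa N}{t}=\frac{N^{1+o(1)}}{t},\qquad \log B\le 2^{O((\log\log N)^2)}.$$

*Proof.* Apply Theorem 2 to the scheme of [21], with $b=1$, $a=\kappa$ and $K=2^{\kappa+2}$. Let $L=2^d$ be the least power of two that is at least $6N/t$, and use the third design of Lemma 2. The work is at most $3N/L+\kappa\le t$, and $R\le L\kappa\le12\kappa N/t$. Since $d=O(\log N)$, we have $\log B\le(\kappa\log N)^{O(1)}$. ∎

### B. Short files

The next theorem shows that the tradeoff of Theorem 1 fails for very short files. It is an information-theoretic, multi-server counterpart of the single-server bound in [9]. The proof is a sphere-packing argument and is given in Appendix D.

**Theorem 4.** *Every scheme with files of $B$ bits and $1\le t_\Sigma\le N/4$ satisfies*
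$$(RB+1)\,t_\Sigma\ \ge\ \frac N8\,\log(4t_\Sigma B).$$

Consequently, $(R+1)t_\Sigma=O(N)$ is possible only if $B=\Omega(\log t_\Sigma)$. For a database of bits and work $t_\Sigma=N^{\Omega(1)}$, the theorem gives $(R+1)t_\Sigma=\Omega(N\log N)$. This improves the bound of [5] by a logarithmic factor.

## V. Conclusion

We determined how much extra storage is needed to reduce the number of bits that PIR servers read. For long files the answer is $(1+o(1))N/\tau$ files, where $\tau$ is the work performed outside the coalition that works the most. The linear bound on the product of storage and work is therefore attained for long files, and it is not attained for bits. Any stronger lower bound for bits must use the fact that the files are short.

Two questions remain open. The first is the tradeoff for one-bit files, where the gap is still polynomial. The second is whether the long-file tradeoff can be attained when the servers' arithmetic operations are also counted.

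## Appendix A: Proof of Lemma 2

*Part 1.* Let $\mathcal G=\mathbb Z_L^K$, let $\mathcal I_u=\mathcal C_u=\{g:g_u=0\}$, and let $\sigma_{u,c}$ be $c$ times the $u$-th unit vector. Properties (D1)–(D3) are immediate. This is a variant of the placements in [15], [16].

*Part 2.* We replace the unit vectors by indicator vectors of nearly disjoint sets, adapting the construction of induced matchings by Fischer et al. [22]. For $L=1$ the trivial group suffices, so assume $L\ge2$.

Let $\lambda=\lceil\log K\rceil$. Choose a prime $p$ with $L\lambda/\epsilon\le p\le2\lceil L\lambda/\epsilon\rceil$. Then $p>\lambda$, and there are at least $K$ polynomials of degree at most $\lambda$ over $\mathbb F_p$. As in [23], let $\mathcal A_1,\dots,\mathcal A_K\subseteq\mathbb F_p^2$ be the graphs of $K$ of them. Then $|\mathcal A_u|=p$, and $|\mathcal A_u\cap\mathcal A_v|\le\lambda$ for $u\ne v$.

Let $\mathcal G=\mathbb Z_{Lp}^{\,p^2}$, with coordinates indexed by $\mathbb F_p^2$. The map
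$$\pi_u(g)=\sum_{i\in\mathcal A_u}g_i$$
is a surjective homomorphism onto $\mathbb Z_{Lp}$, so all its fibers have the same size. Define
$$\mathcal I_u=\pi_u^{-1}\big([0:p-1]\big),\qquad \mathcal C_u=\pi_u^{-1}\big([0:p-1+(L-1)\lambda]\big),\qquad \sigma_{u,c}=c\,\mathbb 1_{\mathcal A_u}.$$

Since $\pi_u(\sigma_{u,c})=cp$, we have $\mathcal I_u+\sigma_{u,c}=\pi_u^{-1}([cp:cp+p-1])$. This proves (D1). For $v\ne u$,
$$\pi_u(\sigma_{v,c})=c\,|\mathcal A_u\cap\mathcal A_v|\in[0:(L-1)\lambda],$$
which proves (D2). Finally,
$$\frac{|\mathcal C_u|}{|\mathcal G|}\le\frac{p+(L-1)\lambda}{Lp}\le\frac{1+\epsilon}{L},$$
which is (D3). The group satisfies $\log|\mathcal G|=p^2\log(Lp)$, as required.

*Part 3.* Take the Cartesian product of $d$ copies of a $(K,2,1/d)$ design from Part 2, and index the shifts by $c\in\{0,1\}^d$. Properties (D1) and (D2) hold in each factor, and hence in the product. The density of $\mathcal C_u$ is at most $(1+1/d)^d\,2^{-d}\le3\cdot2^{-d}$. ∎

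## Appendix B: Proof of the Upper Bound in Theorem 1

Fix $\epsilon\in(0,1)$ with $(1-\epsilon)\tau>1$. Each server will simulate a number of virtual servers roughly proportional to its work.

*Virtual servers.* Put $t'_s=\min\{t_s,\tau\}$. For every $\mathcal T\in\mathcal P$ we still have $\sum_{s\notin\mathcal T}t'_s\ge\tau$, because either one of the terms equals $\tau$ or none of them has changed. Set
$$t_0=\frac{\epsilon\tau}{S},\qquad m_s=\Big\lfloor\frac{t'_s}{t_0}\Big\rfloor,\qquad M=\sum_{s}m_s,\qquad T=\max_{\mathcal T\in\mathcal P}\sum_{s\in\mathcal T}m_s,\qquad G=M-T.$$
Then $M\le S^2/\epsilon$, and
$$Gt_0=t_0\min_{\mathcal T\in\mathcal P}\sum_{s\notin\mathcal T}m_s\ \ge\ \tau-St_0=(1-\epsilon)\tau>1. \tag{6}$$
In particular $G\ge1$. Also $T\ge1$, since $\mathcal P$ contains the singletons.

*The scheme.* Take the scheme of Lemma 1 for these $T$ and $G$, with $\ell=\lceil\log M\rceil$. It has $a/b=1/G$ and $\log K=\ell NG$. Apply Theorem 2 with the second design of Lemma 2 and
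$$L=\Big\lceil\frac{(1+\epsilon)NG}{Gt_0-1}\Big\rceil.$$
Let server $s$ simulate $m_s$ of the $M$ virtual servers. A coalition in $\mathcal P$ sees the queries of at most $T$ virtual servers, so the scheme is private.

*Performance.* By (4), each virtual server has work at most
$$\frac{(1+\epsilon)N}{L}+\frac1G\le\frac{Gt_0-1}{G}+\frac1G=t_0.$$
Server $s$ therefore has work at most $m_st_0\le t_s$. By (4) and (6),
$$R=\frac{L-1}{G}\le\frac{(1+\epsilon)N}{Gt_0-1}\le\frac{(1+\epsilon)N}{(1-\epsilon)\tau-1}.$$
This is (3). Letting $\epsilon\to0$ gives the upper bound in (2).

If $(1-\epsilon)\tau\ge2$, then $L\le2NG$. Both $L$ and $\log K$ are then polynomial in $N$, $S$ and $1/\epsilon$. By Lemma 2, so is $\log B=\log(\ell G|\mathcal G|)$. ∎

## Appendix C: Proof of Theorem 3

Let $W$ be uniform, and let $\mathcal T$ attain the minimum in (1). A *position* is a pair $x=(i,j)\in[N]\times[B]$, denoting bit $j$ of file $i$. Let $\Gamma_s(W,Q_s)$ be the set of positions that server $s$ reads on the query $Q_s$ and the memory $(W,\phi(W))$.

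*Step 1: retrievals that share the coalition's queries.* Draw $Q^*$ from the distribution of $Q_{\mathcal T}$, which is the same for every index. Given $Q^*$, draw $m$ independent pairs $(\theta_l,\rho_l)$, $l\in[m]$, as follows. The index $\theta_l$ is uniform on $[N]$. The variable $\rho_l$ has the law of $\rho$ conditioned on $q_{\mathcal T}(\theta_l,\rho)=Q^*$. By privacy, this event has positive probability for every value of $\theta_l$.

Each pair $(\theta_l,\rho_l)$ is distributed as in an ordinary retrieval with a uniform index, and $\theta_l$ is independent of $Q^*$. Let $\Omega$ denote all this randomness. It is independent of $W$.

*Step 2: an encoding of the database.* Given $\Omega$, we encode $W$ while maintaining a set of known positions, which is initially empty. To *run* a server means to follow its decision tree. Whenever the tree reads an unknown position, we write the value of that position and mark it as known.

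1. Write $E$.
2. Run the servers in $\mathcal T$ on $Q^*$.
3. For $l=1,\dots,m$, run the servers outside $\mathcal T$ on their queries $q_s(\theta_l,\rho_l)$. All $S$ answers of retrieval $l$ are now available, and they determine $W_{\theta_l}$. Mark the positions of this file as known without writing anything. Let $Z_l$ be the number of positions newly marked in this way.
4. Write the values of the remaining unknown positions in order.

A decoder who knows $\Omega$ can follow these steps, recover $W$, and tell where the encoding ends. For each $\Omega$, the encoding is thus a prefix-free code for $W$. Its length is $RB+NB-\sum_lZ_l$, and its expected length is at least $H(W)=NB$. Hence
$$RB\ge\sum_{l=1}^m\mathbb E[Z_l]. \tag{7}$$

*Step 3: the contribution of one position.* Condition on $(W,Q^*)$. The retrievals are then independent and identically distributed. For one of them, with index $\theta$, put
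$$\Gamma=\bigcup_{s\in[S]}\Gamma_s(W,Q_s),\qquad \Gamma'=\bigcup_{s\notin\mathcal T}\Gamma_s(W,Q_s).$$
For $x=(i,j)$, define
$$u_x=\Pr[\,x\notin\Gamma\mid\theta=i,W,Q^*\,],\qquad p_x=\Pr[\,x\in\Gamma'\text{ or }\theta=i\mid W,Q^*\,]\ \ge\frac1N.$$

Position $x$ is counted in $Z_l$ exactly when two things happen. First, retrieval $l$ has $\theta=i$ and $x\notin\Gamma$. Second, no earlier retrieval has $x\in\Gamma'$ or $\theta=i$. The reads of the servers in $\mathcal T$ are the same in every retrieval, and the first condition already excludes them. The conditional probability that $x$ is counted in $Z_l$ is therefore $\frac{u_x}{N}(1-p_x)^{l-1}$. Letting $m\to\infty$ in (7), we obtain
$$RB\ge\frac1N\sum_x\mathbb E\Big[\frac{u_x}{p_x}\Big]. \tag{8}$$

*Step 4: averaging.* Since $\theta$ is independent of $(W,Q^*)$, we have $\mathbb E[u_x]=\Pr[x\notin\Gamma\mid\theta=i]$. Privacy against each single server implies that $\Pr[x\in\Gamma_s\mid\theta=i]=\Pr[x\in\Gamma_s]$. The union bound now gives
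$$\sum_x\mathbb E[u_x]\ge NB-\sum_{s\in[S]}\mathbb E|\Gamma_s|\ge(N-t_\Sigma)B,$$
$$\sum_x\mathbb E[p_x]\le\sum_{s\notin\mathcal T}\mathbb E|\Gamma_s|+B\le(\tau+1)B.$$
By the Cauchy–Schwarz inequality and $\sqrt{u_x}\ge u_x$,
$$\sum_x\mathbb E\Big[\frac{u_x}{p_x}\Big]\ \ge\ \frac{\big(\sum_x\mathbb E\sqrt{u_x}\big)^2}{\sum_x\mathbb E[p_x]}\ \ge\ \frac{(N-t_\Sigma)^2B}{\tau+1}.$$
Substituting this into (8) proves the theorem. Only reads of database positions were counted. ∎

**Remark 4 (Vanishing error).** Suppose that each retrieval fails with probability at most $\delta$. In item 3 of the encoding, write a flag for each retrieval, followed by $W_{\theta_l}$ if it failed. This adds at most $m(1+\delta B)$ bits in expectation. Since $p_x\ge1/N$, keeping $m$ finite multiplies the right-hand side of (8) by a factor of at least $1-e^{-m/N}$. Let $B\to\infty$ and $\delta\to0$, and then $m\to\infty$. The bound of Theorem 3 follows for schemes with vanishing error.

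## Appendix D: Proof of Theorem 4

Let $m=\lfloor N/(4t_\Sigma)\rfloor$. The assumptions give $N/(8t_\Sigma)\le m\le NB$. For a database $w$ and a set $D$ of $m$ positions, define
$$h(w,D)=\sum_{s\in[S]}\Pr\big[\Gamma_s(w,Q_s)\cap D\ne\emptyset\big].$$
By privacy, this quantity does not depend on the requested index. If $w$ and $D$ are uniform and independent, then
$$\mathbb E[h(w,D)]\le\frac{m}{NB}\cdot t_\Sigma B\le\frac14.$$
Call $(w,D)$ *good* if $h(w,D)<1/2$. By Markov's inequality, at least half of all pairs are good.

Let $(w,D)$ be good, and let $w'$ be $w$ with the positions in $D$ flipped. Run the scheme for any index $\theta$ on the memory $(w',\phi(w))$. With probability greater than $1/2$, no server reads a position of $D$ on the memory $(w,\phi(w))$. In that case both memories give the same answers, and the user outputs $w_\theta$. Thus $w_\theta$ is the majority output for every $\theta$.

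It follows that $(w',\phi(w))$ determines $w$, and hence also $D$. The map $(w,D)\mapsto(w',\phi(w))$ is therefore injective on good pairs, so
$$2^{NB}\,2^{RB}\ \ge\ \frac12\,2^{NB}\binom{NB}{m}.$$
Finally,
$$RB+1\ \ge\ \log\binom{NB}{m}\ \ge\ m\log\frac{NB}{m}\ \ge\ \frac{N}{8t_\Sigma}\log(4t_\Sigma B).\qquad∎$$
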